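# Logarithms and Birkhoff normal forms for Fourier integral operators with arbitrary linear part

Claude

*Autonomous unpublished manuscript*

*Abstract.* We determine when an elliptic semi-classical Fourier integral operator has a logarithm at a fixed point, and we obtain a normal form with no assumption on the linear part. For every canonical transformation, the sufficient condition of Iantchenko and Sjöstrand turns out to be necessary for all its quantizations to have logarithms. We also determine the linear parts for which these results hold in a full neighborhood of the fixed point, or of a parameter value.

*Résumé.* Nous déterminons quand un opérateur intégral de Fourier semi-classique elliptique admet un logarithme en un point fixe, et nous obtenons une forme normale sans hypothèse sur la partie linéaire. Pour chaque transformation canonique, la condition suffisante de Iantchenko et Sjöstrand est nécessaire pour que toutes ses quantifications admettent un logarithme.

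*Key words:* Fourier integral operator, logarithm, Birkhoff normal form, resonance.

## 0. Introduction.

This paper takes up a problem treated by Iantchenko [Ia] and by Iantchenko and Sjöstrand [IaSj]. Let $\kappa$ be a smooth canonical transformation defined near the fixed point $0\in\mathbf R^{2n}$. Let $U$ be a *quantization* of $\kappa$, that is, an associated elliptic semi-classical Fourier integral operator of order 0. A *logarithm* of $U$ is a pseudodifferential operator $P$ of order 0, with real leading symbol $\mathcal O(\rho^2)$, such that $U\equiv e^{-iP/h}$. Here $\equiv$ means equality to infinite order at $\rho=(x,\xi)=0$, $h=0$.

Let $\lambda_1,\dots,\lambda_{2n}$ be the eigenvalues of $A=d\kappa(0)$. Logarithms were constructed in [Ia] in the real hyperbolic case. Theorem 3.2 of [IaSj] provides one whenever there is a determination $\mu(\lambda)$ of $\log\lambda$ on the spectrum such that, for all integers $k_j$,

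$$\mu(1/\lambda)=-\mu(\lambda),\qquad \mu(\bar\lambda)=\overline{\mu(\lambda)},\qquad \sum k_j\mu(\lambda_j)\in2\pi i\mathbf Z\ \Rightarrow\ \sum k_j\mu(\lambda_j)=0. \tag{0.1}$$

Under an additional non-resonance condition, [IaSj] also gives a Birkhoff normal form. It was applied in [IaSjZw] to monodromy operators and inverse problems. Condition (0.1) excludes many closed trajectories, for instance those with a negative multiplier or a non-trivial rational rotation angle. Our aim is to settle what happens without it.

The answer is governed by one integer:

$$N=N(A)=\text{the number of roots of unity in the group generated by the }\lambda_j/|\lambda_j|. \tag{0.2}$$

Condition (0.1) can be satisfied precisely when $N=1$.

Our first result (Theorem 3.2) has no hypothesis. Every $U$ can be written

$$U\equiv Me^{-iP/h},\qquad M^N\equiv1,\qquad MP\equiv PM. \tag{0.3}$$

After a conjugation, $M$ is metaplectic and the symbol of $P$ is a function of finitely many resonant polynomials. In particular $U^N$ always has a logarithm. For a given $U$, the power $U^m$ has a logarithm exactly when $m$ is a multiple of a certain divisor $N(U)$ of $N$, which we describe by means of a symmetry group (Theorem 4.2).

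The main result is a converse valid for **each individual** $\kappa$ (Theorem 5.2):

$$U^m\text{ has a logarithm for every quantization }U\text{ of }\kappa\quad\Longleftrightarrow\quad N\mid m. \tag{0.4}$$

This remains true if only unitary quantizations are considered. Thus the order $N$ in (0.3) is optimal for every $\kappa$, and (0.1) is necessary as well as sufficient. The obstruction need not be classical. Even if $\kappa$ is the time one map of a Hamilton flow, it can be produced by the subprincipal symbol.

Next we ask when $\equiv$ can be replaced by equality modulo $\mathcal O(h^\infty)$ in a fixed neighborhood of 0. This is possible for all operators with linear part $A$ if and only if $A$ has no eigenvalue of modulus 1 (Theorem 6.4). Finally, families were treated in [IaSj] to infinite order at one parameter value. We show that (0.3) holds for all quantizations on a parameter interval, with a fixed $N$, precisely when the arguments of the eigenvalues are constant. Locally the factors can then be chosen smoothly (Theorem 7.1).

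Several ingredients have classical predecessors.

- The embedding of formal maps in flows goes back to Lewis [Le] and Takens [Ta]. Binyamini [Bi, Corollary 16] embeds the $k$th iterate of a formal diffeomorphism in a complex flow, where $k$ counts the roots of unity in the group generated by the $\lambda_j$ themselves. Formula (0.3) is a real, quantum counterpart of this. The integers differ: $\mathrm{diag}(-2,-1/2)$ has $k=1$ and $N=2$.
- Praagman [Pr] proved that a formal automorphism has a logarithm if and only if it has roots of all orders. Theorem 4.2 contains the analogue for our operators.
- Zhang [Zh] and Ribón [Ri] give examples of, and criteria for, non-embeddable diffeomorphisms with weak resonances.
- The graded Weyl algebra is used as by Charles and Vũ Ngọc [ChVu] for resonant potential wells.
- At hyperbolic points, flat remainders were removed by Banyaga, de la Llave and Wayne [BaLlWa] for canonical transformations. Rouleux [Ro] did so for non-resonant normal forms, including semi-classical ones. The positive half of section 6 follows their method.

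We know of no earlier result of the form (0.4). We do not discuss analytic or Gevrey regularity. Nor do we classify the individual non-hyperbolic operators having a logarithm in a full neighborhood.

The sections are arranged as follows.

In section 1 we study the linear part and the integer $N$.

In section 2 we set up the formal calculus and state the special case of [IaSj] that we use.

In section 3 we obtain the normal form.

In section 4 we decide which powers of a given operator have logarithms.

In section 5 we prove (0.4).

In sections 6 and 7 we treat full neighborhoods and parameters.

## 1. The linear part.

Write $\mathrm{Sp}=\mathrm{Sp}(2n,\mathbf R)$, let $\mathfrak{sp}$ be its Lie algebra, and let $A\in\mathrm{Sp}$. The generalized eigenspaces of two eigenvalues $\lambda,\lambda'$ are symplectically orthogonal unless $\lambda\lambda'=1$.

If $\varphi$ is a function on the spectrum, let $[\varphi]$ be the matrix acting as the scalar $\varphi(\lambda)$ on the generalized eigenspace of $\lambda$. These matrices commute with each other and with $A$. The matrix $[\varphi]$ is real if $\varphi(\bar\lambda)=\overline{\varphi(\lambda)}$. It then lies in $\mathrm{Sp}$ if $\varphi(1/\lambda)=1/\varphi(\lambda)$, and in $\mathfrak{sp}$ if $\varphi(1/\lambda)=-\varphi(\lambda)$.

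With $\omega(\lambda)=\lambda/|\lambda|$, put

$$S=[\lambda],\qquad E=[\omega].$$

Both lie in $\mathrm{Sp}$. The powers of $E$ form a relatively compact group, and $E^{-1}A$ has positive spectrum.

Choose complex linear coordinates $z_1,\dots,z_{2n}$ with $z_j\circ[\varphi]=\varphi(\lambda_j)z_j$. A polynomial or formal series is called *resonant* if it is invariant under $S$. This means that it contains only monomials $z^\alpha$ with $\lambda^\alpha=1$. By Gordan's lemma, these $\alpha\in\mathbf N^{2n}$ form a finitely generated monoid. Taking real and imaginary parts of the corresponding monomials, we get real homogeneous generators $\iota_1,\dots,\iota_r$ of the algebra of resonant polynomials.

The group $\Theta$ generated by the $\omega(\lambda_j)$ is the product of its torsion subgroup, which is cyclic of order $N$, and a free abelian group. Choose a homomorphism $\theta:\Theta\to\mathbf R$ with $e^{i\theta(\zeta)}=\zeta$ on the free factor. It vanishes on the torsion subgroup. Put $D=[i\theta\circ\omega]\in\mathfrak{sp}$ and $F=Ee^{-D}$. Then

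$$E=Fe^D,\qquad F^N=1. \tag{1.1}$$

Looking at monomials, we see that for every formal series $u$,

$$u\circ S=u\ \Rightarrow\ u\circ E=u\ \Rightarrow\ u\circ F=u\ \text{ and }\ u\circ e^{tD}=u\ \ (t\in\mathbf R). \tag{1.2}$$

**Proposition 1.1.** *An integer $m\ge1$ is a multiple of $N$ if and only if there is a function $c$ on the spectrum such that*

$$e^{c(\lambda)}=\omega(\lambda)^m,\qquad c(\bar\lambda)=\overline{c(\lambda)},\qquad \lambda^\alpha=1\Rightarrow\sum\alpha_jc(\lambda_j)=0\quad(\alpha\in\mathbf N^{2n}). \tag{1.3}$$

*In particular, (0.1) can be satisfied if and only if $N=1$.*

**Proof.** If $N\mid m$, take $c=im\,\theta\circ\omega$.

Conversely, (1.3) implies that $c$ is purely imaginary and that $c(1/\lambda)=-c(\lambda)$. Hence $c(1/\bar\lambda)=c(\lambda)$. Since the spectrum is closed under inversion, there is $\alpha\in\mathbf N^{2n}$ such that $\omega(\lambda^\alpha)$ is a primitive $N$th root of unity. Then $\prod(\lambda_j/\bar\lambda_j)^{N\alpha_j}=1$, so $2N\sum\alpha_jc(\lambda_j)=0$. It follows that $\omega(\lambda^\alpha)^m=1$, that is, $N\mid m$.

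For the last assertion take $m=1$ and $\mu(\lambda)=\log|\lambda|+c(\lambda)$. ∎

**Lemma 1.2.** *Let $X\in\mathfrak{sp}$ satisfy $e^X=E^m$, and suppose that the flow $e^{tX}$ preserves every resonant polynomial. Then $N\mid m$.*

**Proof.** Let $u,v$ be non-zero linear forms with $u\circ S=\lambda u$ and $v\circ S=\lambda^{-1}v$. Since $uv$ is resonant,

$$(u\circ X)v+u\,(v\circ X)=0.$$

If $\lambda=\pm1$, we take $v=u$ and get $u\circ X=0$. Otherwise $u$ and $v$ are coprime, so $u\circ X=cu$ and $v\circ X=-cv$ for a constant $c$. Keeping $v$ fixed shows that $c$ does not depend on $u$. Thus $X=[c]$ for a function $c$ on the spectrum. The hypotheses on $X$ say that $c$ satisfies (1.3). ∎

## 2. Equivalence and formal calculus.

All objects are germs at 0. Symbols are classical, $a\sim\sum h^ja_j$, with all the $a_j$ defined in a common neighborhood. We identify a pseudodifferential operator with its Weyl symbol. Fourier integral operators are always elliptic of order 0, with classical amplitude, and their canonical transformations fix 0. As in [IaSj], the phase is normalized to vanish at the point corresponding to 0. See [Zw] for the standard calculus.

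We write $U\simeq V$ for microlocal equality modulo $\mathcal O(h^\infty)$ in an $h$-independent neighborhood of 0. Inverses and unitarity are understood in this sense.

We write $U\equiv V$ if the two operators have representations whose phases have the same Taylor series and whose amplitudes have the same Taylor series, $h$ being included among the variables. This relation is compatible with composition and with $P\mapsto e^{-iP/h}$; see [IaSj, section 2]. By Borel's lemma, formal symbols therefore define operators modulo $\equiv$. A function is *flat* if its Taylor series at 0 vanishes.

Let $\mathcal W=\mathbf C[[\rho,h]]$ with the Weyl product. Give $\rho^\alpha h^j$ the degree $|\alpha|+2j$. Let $\mathcal W_d$ be the part of degree $d$, and $\mathcal W_{>d}$ the ideal of series with all terms of degree $>d$. Put

$$\delta_fg=\frac1{ih}[f,g]=-H_fg+\mathcal O(h^2).$$

This Lie bracket maps $\mathcal W_j\times\mathcal W_k$ into $\mathcal W_{j+k-2}$, preserves real series, and equals $-H_fg$ when $f$ is a polynomial of degree at most 2 in $\rho$. In particular $\delta_f=0$ if and only if $f\in\mathbf C[[h]]$. We use the real Lie algebras

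$$\mathfrak g=\{f\in\mathcal W_{>1}:\ f|_{h=0}\text{ is real}\},\qquad \mathfrak g_+=\mathfrak g\cap\mathcal W_{>2}.$$

For $f\in\mathfrak g$, let $B_f\in\mathfrak{sp}$ be the linearization of the Hamilton field of $f|_{h=0}$.

By Egorov's theorem,

$$U^{-1}aU\sim\sum_{k\ge0}h^k(\mathcal D_ka)\circ\kappa,\qquad \mathcal D_0=1, \tag{2.1}$$

where the $\mathcal D_k$ are differential operators defined in a common neighborhood. Hence $a\mapsto UaU^{-1}$ induces an automorphism $\widehat U$ of $\mathcal W$, which depends only on the equivalence class of $U$.

For $U=e^{-if/h}$, the Heisenberg equation gives $\widehat U=e^{\delta_f}$. For a unitary metaplectic operator $M_C$ associated to $C\in\mathrm{Sp}$, we get $\widehat{M_C}a=a\circ C^{-1}=:C_*a$. We allow $M_C$ to be multiplied by any constant of modulus 1. Moreover,

$$\widehat U=\widehat V\quad\Longleftrightarrow\quad U\equiv e^{-ic/h}V\ \text{ for some }c\in h\mathbf C[[h]], \tag{2.2}$$

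with $c$ real if $U$ and $V$ are unitary. Indeed, if $\widehat U=1$ then $\kappa\equiv\mathrm{id}$. So $U$ is equivalent to an elliptic symbol that is central in $\mathcal W$.

When the spectrum of $A$ is positive, the real logarithms satisfy (0.1). The only case of Theorem 3.2 of [IaSj], and of the remark following it, that we need is this one.

**Proposition 2.1** ([IaSj]). *If all eigenvalues of $d\kappa(0)$ are positive, then $U\equiv e^{-iQ/h}$ for some $Q\in\mathfrak g$ such that $B_Q$ has real spectrum. If $U$ is unitary, $Q$ is real.*

In this situation $\delta_Q$ has real eigenvalues on each $\mathcal W/\mathcal W_{>d}$. On that space it is therefore the principal logarithm of $\widehat U$, and a polynomial in $\widehat U$. If $\widehat U$ commutes with $C_*$, it follows that $C_*Q-Q$ is independent of $\rho$. Evaluating at $\rho=0$ gives

$$\widehat UC_*=C_*\widehat U\ \Rightarrow\ Q\circ C=Q. \tag{2.3}$$

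For an arbitrary $U$, Proposition 2.1 applied to $M_A^{-1}U$ shows that

$$\widehat U=A_*e^{\delta_r},\qquad r\in\mathfrak g_+, \tag{2.4}$$

with $r$ real if $U$ is unitary.

## 3. Birkhoff normal forms.

Let $U$ be arbitrary, and let $C$ be one of the matrices $S$, $E$. (The choice $C=E$ will serve in section 7.) Split $\mathcal W_d$ into its $C$-invariant part and the span $\mathcal W_d'$ of the non-invariant monomials $h^jz^\alpha$. The map $f\mapsto f-f\circ A$ preserves $\mathcal W'_d$. Its eigenvalues there are numbers $1-\lambda^\alpha\ne0$, so it is invertible there. The splitting and the inverse respect complex conjugation and the powers of $h$.

Suppose that $r$ in (2.4) is $C$-invariant in all degrees $<d$, where $d\ge3$. For $f\in\mathfrak g\cap\mathcal W_d$, the Campbell–Hausdorff formula gives

$$e^{-\delta_f}A_*e^{\delta_r}e^{\delta_f}=A_*e^{\delta_{r'}},\qquad r'=r+f-f\circ A\ \bmod\mathcal W_{>d}.$$

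A unique $f\in\mathfrak g\cap\mathcal W_d'$ makes $r'$ invariant in degree $d$ as well. The product of the successive conjugations converges degree by degree to some $e^{\delta_v}$ with $v\in\mathfrak g_+$. If $r$ is real, so is $v$.

Put $V=e^{-iv/h}$. The linear part of $M_E^{-1}V^{-1}UV$ has positive spectrum, and its automorphism commutes with $C_*$. Proposition 2.1 and (2.3) now give the following.

**Proposition 3.1.** *There is a Fourier integral operator $V$, with linear part 1, such that*

$$V^{-1}UV\equiv M_Ee^{-iQ/h},\qquad Q\in\mathfrak g,\qquad Q\circ C=Q, \tag{3.1}$$

*where $B_Q$ has real spectrum. If $U$ is unitary, $V$ can be taken unitary and $Q$ real.*

Take $C=S$, and let $b_D$ be the quadratic form with Hamilton matrix $D$. It is resonant, since $D$ commutes with $S$. By (1.2) we have $\delta_{b_D}Q=0$, and (1.1) gives

$$E_*e^{\delta_Q}=F_*\exp\delta_{b_D+Q}.$$

Normalize $M_F$ so that $M_F^N=1$, and absorb the scalar factor from (2.2) in the exponent. The exponent is then a resonant series, hence a formal series in $\iota_1,\dots,\iota_r,h$. We apply Borel's lemma in these variables. This proves the following theorem.

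**Theorem 3.2.** *Let $U$ be any elliptic Fourier integral operator whose canonical transformation fixes 0. There exist a Fourier integral operator $V$ with linear part 1, and a classical symbol $\Phi$, such that*

$$V^{-1}UV\equiv M_Fe^{-iP/h},\qquad P=\Phi(\iota_1,\dots,\iota_r;h)^w. \tag{3.2}$$

*The leading symbol of $P$ is real and $\mathcal O(\rho^2)$, and*

$$M_F^N=1,\qquad M_FP\simeq PM_F.$$

*If $U$ is unitary, $V$ can be taken unitary and $P$ self-adjoint. In particular (0.3) holds, and $U^N$ has the logarithm $N\,VPV^{-1}$.*

*Remark.* Suppose that the eigenvalues, taken one from each pair $\lambda,1/\lambda$, are multiplicatively independent. Then the $\iota_j$ can be taken to be the $n$ quadratic actions. For $F$ we can take the matrix equal to $-1$ on the eigenspaces of the negative eigenvalues and to $1$ on the others. We recover the normal form of [IaSj], with negative eigenvalues now allowed.

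## 4. Logarithms of a given operator.

The existence of logarithms is invariant under conjugation. We may therefore assume that

$$U\equiv M_Ee^{-iQ/h},\qquad Q\circ E=Q,\qquad B_Q\text{ has real spectrum}. \tag{4.1}$$

For $d\ge2$, let $G_d$ be the group of linear maps of $\mathcal W/\mathcal W_{>d}$ induced by Fourier integral operators. By (2.4), it consists of the maps $C_*e^{\delta_f}$ with $C\in\mathrm{Sp}$ and $f\in\mathfrak g_+$. It is a semi-algebraic group, because these maps depend polynomially on $C$ and on finitely many coefficients of $f$. Its Lie algebra is $\{\delta_f:f\in\mathfrak g\}$. The homomorphism $\pi(C_*e^{\delta_f})=C$ has unipotent kernel, and its differential is $\delta_f\mapsto B_f$. Put

$$Z_d=\{g\in G_d:\ gQ=Q\bmod\mathcal W_{>d}\},\qquad L_d=L_d(Q)=\pi(Z_d).$$

Being semi-algebraic groups, these are closed Lie groups with finitely many components. The $L_d$ decrease with $d$. First their dimension and then their number of components must stabilize, so

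$$L_d=L=L(Q)\quad\text{for all large }d.$$

The group $L$ contains $E$ and the flow $e^{tB_Q}$. A superscript 0 will denote the identity component.

We use three facts about a Lie group $Z$ with finitely many components [Ho, Chapter XV, §3]:

- every compact subgroup lies in a maximal compact subgroup $K$;
- $K\cap Z^0=K^0$;
- the image of $K$ in the quotient of $Z$ by a closed connected normal subgroup is maximal compact.

Fix a maximal compact subgroup $K$ of $L$ containing $E$, with Lie algebra $\mathfrak k$. Since $\exp\mathfrak k=K^0$,

$$E^m\in L^0\quad\Longleftrightarrow\quad E^m=e^X\text{ for some }X\in\mathfrak k. \tag{4.2}$$

**Lemma 4.1.** *For every $X$ in the Lie algebra of $L$, there is $\Lambda\in\mathfrak g$ with $B_\Lambda=X$ and $\delta_\Lambda Q=0$.*

**Proof.** For each $d$, $X$ lifts to the Lie algebra of $Z_d$. So the classes modulo $\mathcal W_{>d}$ of those $\Lambda\in\mathfrak g$ with $B_\Lambda=X$ and $\delta_\Lambda Q\in\mathcal W_{>d}$ form a non-empty finite-dimensional affine space $\mathcal A_d$. For fixed $d$, the images of $\mathcal A_{d'}$ in $\mathcal A_d$ stabilize as $d'\to\infty$. The stable images map onto one another, so there is a compatible sequence. ∎

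**Theorem 4.2.** *For $U$ as in (4.1) and $m\ge1$, the following are equivalent:*

*a) $U^m$ has a logarithm.*

*b) For all $k\ge1$ and $d\ge2$, $\widehat U^m$ has a $k$th root in $G_d$.*

*c) $E^m\in L^0$.*

*Thus $U^m$ has a logarithm if and only if $m$ is a multiple of the order $N(U)$ of $E$ in $L/L^0$. This order divides $N$. If $U$ is unitary, the logarithm can be taken self-adjoint.*

**Proof.** Clearly a) implies b).

Assume b). Choose $d$ with $L_d=L$, let $k$ be the order of $L/L^0$, and let $g^k=\widehat U^m$ in $G_d$. In the product $\widehat U^m=E_*^me^{m\delta_Q}$ the factors commute. The first is diagonalizable with eigenvalues of modulus 1, and the second has positive spectrum. On the generalized eigenspace of $\widehat U^m$ for an eigenvalue $z$, we therefore have

$$m\delta_Q=\log\big(|z|z^{-1}\widehat U^m\big).$$

So $\delta_Q$ is a polynomial in $\widehat U^m$ on $\mathcal W/\mathcal W_{>d}$, and it commutes with $g$.

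Represent $g$ by an automorphism of $\mathcal W$. Then $\delta_{gQ-Q}$ maps linear forms into $\mathcal W_{>d}$. Hence $gQ=Q+c$ modulo $\mathcal W_{>d}$, with $c\in\mathbf C[[h]]$. Iterating, we get $Q=g^kQ=Q+kc$ modulo $\mathcal W_{>d}$. Thus $g\in Z_d$, and

$$E^me^{mB_Q}=\pi(g)^k\in L^0.$$

Since $e^{mB_Q}\in L^0$, we obtain c).

Assume c). Write $E^m=e^X$ as in (4.2), and take $\Lambda$ from Lemma 4.1. The compact closure of the group generated by $E^m$ fixes $Q$ and commutes with $X$. Averaging over it, we may assume that $\Lambda\circ E^m=\Lambda$.

The automorphism $E_*^{-m}e^{\delta_\Lambda}$ has linear part 1. By (2.4) it equals $e^{\delta_f}$ for some $f\in\mathfrak g_+$. It commutes with $\delta_\Lambda$ and $\delta_Q$, and so does its logarithm $\delta_f$. The three derivations therefore commute, and

$$\exp\delta_{\Lambda-f+mQ}=E_*^me^{m\delta_Q}=\widehat U^m.$$

By (2.2) this gives a).

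If $U$ is unitary, then $Q$ is real. We may then replace $\Lambda$ by its real part at the start, and $f$ is real. Finally, $N(U)$ divides $N$ by Theorem 3.2. ∎

By b), the absence of a logarithm is always visible at some finite order.

## 5. Necessity of the arithmetic condition.

Now fix $\kappa$. Let $U_0$ be a unitary quantization, put it in the form (3.1) with $V$ unitary, and let $q_0$ be the leading symbol of the exponent. We consider all series

$$Q=q_0+hq_1,\qquad q_1=\mathcal O(\rho^3)\text{ a real }E\text{-invariant polynomial}. \tag{5.1}$$

Each of them occurs in the normal form of a unitary quantization of $\kappa$ itself. Indeed, $U'=VM_Ee^{-iQ/h}V^{-1}$ is unitary and its canonical transformation is equivalent to $\kappa$. So $U_0^{-1}U'\equiv a$ for a pseudodifferential operator $a$ with $a^*a\equiv1$. Then

$$U=U_0\,a\,(a^*a)^{-1/2}$$

is a unitary quantization of $\kappa$, and $U\equiv U'$.

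Choose $Q$ in (5.1) so that **the dimension of $L=L(Q)$ is minimal**, and let $K\subset L$ be as in section 4.

**Proposition 5.1.** *With this choice, every resonant polynomial is invariant under $K^0$.*

**Proof.** Suppose not. We shall find a perturbation of $q_1$ which lowers $\dim L$.

On a finite-dimensional representation $Y$ of $K$, let $\Pi_E$ be the average over the closure of the group generated by $E$, and let $\Pi_0$ be the average over $K^0$. These projections commute, since $K^0$ is normal. Put

$$\Pi=\Pi_E(1-\Pi_0),\qquad \operatorname{rk}Y=\dim\Pi Y.$$

The function $\operatorname{rk}$ is additive in exact sequences.

Let $\mathcal P^j$ be the space of complex homogeneous polynomials of degree $j$ in $\rho$. The group $K$ acts on it by $C_*$, and we write $X\cdot u$ for the derived action. Let $b$ be the quadratic part of $q_0$, and let $B_Q=B_s+B_n$ be the Jordan decomposition of its Hamilton matrix. Then $S=Ee^{B_s}$. Since $K$ preserves $b$, it commutes with $B_s$ and $B_n$.

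*Step 1. The numbers $r_l=\operatorname{rk}\ker(H_b|_{\mathcal P^l})$ are unbounded.*

Let $u_0\in\mathcal P^j$ be resonant and not $K^0$-invariant. It is $E$-invariant, so $\Pi u_0\neq0$. It is also annihilated by the linear vector field $B_s$. Hence $\Pi\mathcal P^j\cap\ker B_s\ne0$. The vector field $B_n$ acts nilpotently on this space, which therefore contains some $u\ne0$ with $H_bu=0$. This $u$ is $E$-invariant, and $X\cdot u\ne0$ for some $X\in\mathfrak k$.

There is also a non-zero $K$-invariant quadratic form $v$ with $H_bv=0$. Take $v=b$ if $b\neq0$, and an invariant positive definite form otherwise. The polynomials

$$w=\sum_{i=1}^kc_i\,u^{2i}v^{j(k-i)}$$

have degree $2jk$, are $E$-invariant, and lie in $\ker H_b$. If $\Pi w=0$, then $w$ is $K^0$-invariant, so

$$0=X\cdot w=2u\,(X\cdot u)\sum_{i=1}^k i\,c_i\,(u^2)^{i-1}(v^j)^{k-i}.$$

If some $c_i\ne0$, factoring this binary form shows that $u^2$ is proportional to $v^j$. That contradicts $X\cdot u\ne0$. Hence $r_{2jk}\ge k$.

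*Step 2. A lower bound for the perturbations that cannot be removed by conjugation.*

Fix $d_0\ge3$ with $L_{d_0}=L$, and let $l\ge d_0$. We first lift $K$ to $Z_{l+3}$. The group $Z_{l+3}\cap\ker\pi$ is connected, since a vector fixed by a unipotent map is annihilated by its logarithm. It has no non-trivial compact subgroup. So a maximal compact subgroup of $Z_{l+3}\cap\pi^{-1}(K)$ containing $E_*$ is mapped isomorphically onto $K$.

Through this lift, $K$ acts on

$$Y=\mathcal W/(\mathcal W_{>l+2}+h^2\mathcal W),\qquad \mathcal J^i=\mathcal W/(\mathcal W_{>i}+h\mathcal W)\quad(i\le l+2).$$

Here $\mathcal J^i$ is the space of $i$-jets in $\rho$. On its graded pieces $\mathcal P^j$, the action is the linear one. The action commutes with $\delta_Q$ on all these spaces, because $\delta_w$ takes values in $\mathcal W_{>l+2}$ when $w\in\mathcal W_{>l+3}$.

Multiplication by $h$ gives an exact sequence of representations

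$$0\longrightarrow\mathcal J^l\longrightarrow Y\longrightarrow\mathcal J^{l+2}\longrightarrow0, \tag{5.2}$$

and on $Y$ we have

$$-\delta_Q(f_0+hf_1)=H_{q_0}f_0+h(H_{q_0}f_1+H_{q_1}f_0).$$

Put $\mathcal N^i=\ker(H_{q_0}|_{\mathcal J^i})$, and consider the subrepresentation

$$T=\{u\in\mathcal J^l:\ hu\in\delta_QY\}=H_{q_0}\mathcal J^l+H_{q_1}\mathcal N^{l+2}.$$

The map $H_{q_1}:\mathcal N^{l+2}\to\mathcal J^l/H_{q_0}\mathcal J^l$ is the connecting homomorphism of (5.2) for $-\delta_Q$. It is therefore equivariant. Since $q_1=\mathcal O(\rho^3)$, it vanishes on elements that are $\mathcal O(\rho^l)$.

Thus $T/H_{q_0}\mathcal J^l$ is a quotient of the image of $\mathcal N^{l+2}$ in $\mathcal J^{l-1}$. That image is contained in the image of $\mathcal N^l$, which is isomorphic to $\mathcal N^l/\ker(H_b|_{\mathcal P^l})$. Consequently

$$\operatorname{rk}(T/H_{q_0}\mathcal J^l)\le\operatorname{rk}\mathcal N^l-r_l.$$

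By additivity, $\operatorname{rk}(\mathcal J^l/H_{q_0}\mathcal J^l)=\operatorname{rk}\mathcal N^l$. Subtracting, we get

$$\operatorname{rk}(\mathcal J^l/T)\ge r_l. \tag{5.3}$$

*Step 3. The perturbation.*

By Step 1 we can choose $l$ with $r_l>\dim\mathcal J^{d_0}$. For $j\le l$, let $T_j$ be the space of those $u\in\mathcal P^j$ for which $T$ contains an element $u+\mathcal O(\rho^{j+1})$. The graded pieces of $\mathcal J^l/T$ are the $\mathcal P^j/T_j$. By (5.3), we have $\operatorname{rk}(\mathcal P^j/T_j)>0$ for some $j$ with $d_0<j\le l$.

Hence there are an $E$-invariant $q\in\mathcal P^j$ and an $X\in\mathfrak k$ with

$$X\cdot q\notin T_j. \tag{5.4}$$

Replacing $q$ by its real or imaginary part, we may take $q$ real.

The series $Q'=Q+hq$ is again of the form (5.1), and

$$L(Q')\subset L_{d_0}(Q')=L_{d_0}(Q)=L.$$

By minimality, $L(Q')$ and $L$ have the same Lie algebra. Lemma 4.1, applied to $Q'$, gives $\Lambda\in\mathfrak g$ with $B_\Lambda=X$ and $\delta_\Lambda Q'=0$. In $Y$ we then have

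$$\delta_Q\Lambda=-\delta_\Lambda Q=h\,\delta_\Lambda q=h\big(X\cdot q+\mathcal O(\rho^{j+1})\big).$$

So $X\cdot q\in T_j$, which contradicts (5.4). ∎

We can now prove the main result.

**Theorem 5.2.** *Let $\kappa$ be any smooth canonical transformation fixing 0, and let $N=N(d\kappa(0))$. Then $\kappa$ has a unitary quantization $U$ with $N(U)=N$. Consequently, for $m\ge1$, the following are equivalent:*

*a) $U^m$ has a logarithm for every quantization $U$ of $\kappa$.*

*b) $U^m$ has a logarithm for every unitary quantization $U$ of $\kappa$.*

*c) $N\mid m$.*

*In particular, all quantizations of $\kappa$ have logarithms if and only if (0.1) can be satisfied.*

**Proof.** Take the unitary quantization $U$ corresponding to the minimizing $Q$, and suppose that $U^m$ has a logarithm. By Theorem 4.2 and (4.2), $E^m=e^X$ with $X\in\mathfrak k$. By Proposition 5.1, the flow $e^{tX}$ preserves all resonant polynomials. Lemma 1.2 gives $N\mid m$.

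Hence $N(U)=N$, and b) implies c). Theorem 3.2 shows that c) implies a), and a) trivially implies b). ∎

*Example.* Let $n=1$, and let $\kappa=E$ be the rotation by $2\pi/3$. It lies on a Hamilton flow, and $M_E$ has a logarithm. Now take $Q=h\,\mathrm{Re}(x+i\xi)^3$ in (4.1). The group $L$ preserves this cubic form, so it is finite, and $N(U)=3$. Thus $N(U)$ is not determined by $\kappa$.

## 6. Logarithms in a full neighborhood.

We call $A$ *hyperbolic* if it has no eigenvalue of modulus 1. A logarithm $P$ of $U$ is *exact* if $U\simeq e^{-iP/h}$.

We begin with a cohomological lemma of the kind used in [BaLlWa] and [Ro]. We need the neighborhood to be independent of the right hand side.

**Lemma 6.1.** *Let $A$ be hyperbolic. Let $\kappa_t$ be a smooth family of local diffeomorphisms fixing 0, with $t$ in a compact box and $d\kappa_t(0)$ sufficiently close to $A$. There is a neighborhood $\Omega$ of 0 with the following property. For every smooth family of flat functions $f_t\in C^\infty(\mathbf R^{2n})$, there is a smooth family of flat functions $u_t\in C_0^\infty(\mathbf R^{2n})$ such that*

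$$u_t\circ\kappa_t-u_t=f_t\quad\text{in }\Omega.$$

**Proof.** Write $\rho=(\rho_+,\rho_-)$ according to the unstable and stable spaces of $A$, with adapted norms. By the stable manifold theorem with parameters, a change of coordinates makes both spaces locally invariant under $\kappa_t$. This change is smooth in $t$, and its differential at 0 is close to 1.

Replace $\kappa_t$ by $A+\chi(\rho/\varepsilon)(\kappa_t-A)$, where $\chi$ is a cutoff equal to 1 near 0 and $\varepsilon$ is small. We get global diffeomorphisms, equal to $A$ outside a compact set, such that for some $\vartheta<1$,

$$|(\kappa_t\rho)_-|\le\vartheta|\rho_-|,\qquad |(\kappa_t^{-1}\rho)_+|\le\vartheta|\rho_+|.$$

By the chain rule, the derivatives of $\kappa_t^{\pm k}$ in $(t,\rho)$ of orders $1,\dots,r$ are $\mathcal O(C_r^k)$.

Multiply $f_t$ by a fixed cutoff equal to 1 near 0. Using a partition of unity on $\mathbf R^{2n}\setminus0$ that is homogeneous of degree 0, write $f_t=f_t^++f_t^-$. Here $f_t^\pm$ is smooth and vanishes to infinite order on $\{\rho_\pm=0\}$. Put

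$$u_t=\sum_{k\ge1}f_t^+\circ\kappa_t^{-k}-\sum_{k\ge0}f_t^-\circ\kappa_t^k.$$

For every $M$, the derivatives of order $\le r$ of the $k$th terms are $\mathcal O_{r,M}(C_r^k\vartheta^{kM}|\rho|^M)$, with a new $C_r$ independent of $M$. So the series converge to a smooth flat function, which solves the equation. It remains to return to the original coordinates and multiply by a fixed cutoff. ∎

**Proposition 6.2.** *Let $U_0\equiv U_1$ have hyperbolic linear part. Then there is a Fourier integral operator $W\equiv1$ with $W^{-1}U_1W\simeq U_0$. If $U_0$ and $U_1$ are unitary, $W$ can be taken unitary.*

**Proof.** Let $\kappa_0,\kappa_1$ be the canonical transformations. The map $\kappa_0^{-1}\kappa_1$ has a generating function $x\cdot\eta+\psi(x,\eta)$ with $\psi$ flat. Replacing $\psi$ by $t\psi$, we get a family $\kappa_t$ with $\partial_t\kappa_t=H_{f_t}\circ\kappa_t$ and $f_t$ flat.

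Solve $u_t\circ\kappa_t-u_t=f_t\circ\kappa_t$ with $u_t$ real and flat. Let $\chi_t$ be the flow of the time-dependent Hamiltonian $u_t$. Near 0, the family $\kappa_t\chi_t\kappa_0^{-1}$ is the flow of $f_t+u_t\circ\kappa_t^{-1}=u_t$. Hence $\kappa_1\chi_1=\chi_1\kappa_0$.

The unitary propagator of $u_t^w$ quantizes $\chi_1$, and it is $\equiv1$ because $u_t$ is flat. After conjugating by it, we may assume that $\kappa_1=\kappa_0=\kappa$. Then $U_1\simeq U_0a$ for a symbol $a\equiv1$.

We now look for a symbol $w\equiv1$ such that the operator identity

$$aw\simeq U_0^{-1}wU_0 \tag{6.1}$$

holds. Take $\Omega$ from Lemma 6.1, so small that the $a_j$ and the terms of (2.1) are defined near $\overline\Omega$, and $|a_0-1|<1$ there.

The leading equation is $w_0\circ\kappa=a_0w_0$. We solve it by $w_0=e^u$, where $u\circ\kappa-u=\log a_0$ in $\Omega$.

At order $h^j$ the equation is

$$w_j\circ\kappa-a_0w_j=g_j,$$

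where $g_j$ is a differential expression in $w_0,\dots,w_{j-1}$ and their compositions with $\kappa$. These functions are globally defined, so $g_j$ is smooth near $\overline\Omega$. It is flat, since $w=1$ solves (6.1) at the level of Taylor series. With $w_j=w_0v_j$, the equation becomes

$$v_j\circ\kappa-v_j=g_j/(a_0w_0),$$

and Lemma 6.1 solves it in the same $\Omega$. An asymptotic sum gives (6.1), that is, $U_1w\simeq wU_0$.

If both operators are unitary, then $w^*w$ commutes with $U_0$. So does its positive square root, by uniqueness. We then replace $w$ by $w(w^*w)^{-1/2}$. ∎

For the converse we use periodic orbits, which are a familiar obstruction to embedding a map in a flow (compare [Pa]).

**Lemma 6.3.** *Let $A\in\mathrm{Sp}$ be non-hyperbolic, and let $r>0$ and $\nu\in\mathbf N$. There are canonical transformations $\tau$, arbitrarily $C^\infty$-close to the identity and compactly supported in $\{0<|\rho|<r\}$, such that $\tau A$ has a periodic orbit in that set with minimal period $>\nu$ and with no root of unity among its multipliers.*

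**Proof.** We shall use a local modification. Let $\rho_0$ be a periodic point, and cut off a small quadratic Hamiltonian centered at $\rho_0$, away from the rest of the orbit. Composing with its time one map preserves the orbit. Near $\rho_0$, it composes the return map with $\rho\mapsto\rho_0+C(\rho-\rho_0)$, where $C\in\mathrm{Sp}$ is any prescribed matrix close to 1.

Matrices with no root of unity as an eigenvalue are dense in $\mathrm{Sp}$, by Baire's theorem. So it suffices to create an orbit of large period.

*Case 1: $A$ has an eigenvalue $e^{i\beta}\ne\pm1$.* Let $X\in\mathfrak{sp}$ equal $\pm i$ on the generalized eigenspaces of $e^{\pm i\beta}$, and 0 on the others. Let $\rho_0$ be the real part of a small eigenvector. On the circle $\gamma=\{e^{tX}\rho_0\}$ we have $A=e^{\beta X}$.

Cut off the Hamiltonian of $X$ outside a neighborhood of $\gamma$, and let $\tau$ be its flow at a small time $t$. Then $\tau A=e^{(\beta+t)X}$ on $\gamma$. We choose $(\beta+t)/2\pi$ rational with a large denominator.

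*Case 2: $A$ has the eigenvalue $1$ or $-1$.* A small real eigenvector $\rho_0$ has period $p\in\{1,2\}$. The generalized eigenspace of $A^p$ for the eigenvalue 1 is symplectic, and on it $A^p=e^X$ with $X$ nilpotent. Let $\ell$ be a large prime and put $t=2\pi/\ell$.

If $X=0$, replace $e^X$ by a rotation of angle $t$. Otherwise, by the Jacobson–Morozov theorem, $X$ belongs to a real $\mathfrak{sl}_2$-triple with opposite nilpotent element $X'$. The eigenvalues of $X-t^2X'$ have the form $ikt$, with integers $|k|<2n$ that are not all zero. We then replace $e^X$ by $e^{X-t^2X'}$.

In both cases we get $A'\in\mathrm{Sp}$, close to $A^p$, having a primitive $\ell$th root of unity as an eigenvalue. The local modification makes the return map equal to $\rho\mapsto\rho_0+A'(\rho-\rho_0)$ near $\rho_0$. This map has points of minimal period $\ell$ arbitrarily close to $\rho_0$. ∎

**Theorem 6.4.** *Let $A\in\mathrm{Sp}$.*

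*a) Suppose that $A$ is hyperbolic, and let $U$ have linear part $A$. Then Theorem 3.2 holds with $\simeq$ in place of $\equiv$. Moreover, $U^m$ has an exact logarithm if and only if $N(U)\mid m$.*

*b) Suppose that $A$ is not hyperbolic. Then there is a canonical transformation $\kappa(\rho)=A\rho+\mathcal O(\rho^\infty)$ such that no positive power of any quantization of $\kappa$ has an exact logarithm.*

*Consequently, $U^m$ has an exact logarithm for every $U$ with linear part $A$ if and only if $A$ is hyperbolic and $N(A)\mid m$.*

**Proof.** For a), apply Proposition 6.2 to the two sides of (3.2), and to the two sides of $U^m\equiv e^{-iP/h}$.

For b), apply Lemma 6.3 repeatedly. We get maps $\tau_j$ with $\|\tau_j-\mathrm{id}\|_{C^j}<2^{-j}$, and orbits $O_j$ of $\tau_jA$ with minimal periods $\nu_j>j$. We arrange that $O_j$ and the support of $\tau_j$ lie in a shell $r_{j+1}<|\rho|<r_j$, where $r_j\searrow0$. Then

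$$\tau=\mathrm{id}+\sum_j(\tau_j-\mathrm{id})$$

is smooth and canonical, and $\tau-\mathrm{id}$ is flat. Put $\kappa=\tau A$. Near $O_j$ it coincides with $\tau_jA$.

An exact logarithm of $U^m$ would give $\kappa^m=\exp H_p$ near 0. Take $j>m$ large and $\rho\in O_j$. For small $t$, the map $\exp tH_p$ commutes with $\kappa^m$ near $O_j$. So $\exp tH_p(\rho)$ is a fixed point of $\kappa^{m\nu_j}$.

By the condition on the multipliers, $\rho$ is an isolated fixed point of that map. Hence $H_p(\rho)=0$, and $\kappa^m(\rho)=\rho$. This contradicts $\nu_j>m$.

The last assertion follows from a), b) and Theorem 5.2. ∎

## 7. Dependence on a parameter.

Let $\kappa_s$ be a smooth family of canonical transformations fixing 0, where $s$ ranges over an open interval $I\ni0$. Let $U_s$ be a smooth family of quantizations, and put $A_s=d\kappa_s(0)$. Consider the condition

$$\text{the set }\{\lambda/|\lambda|:\ \lambda\in\operatorname{spec}A_s\}\text{ is independent of }s\in I. \tag{7.1}$$

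It holds, for instance, when the spectrum stays real, whatever resonances or collisions of eigenvalues occur.

Assume (7.1). Then $N$ is constant. The spectral projections $\Pi_\zeta(s)$ of $A_s$ corresponding to the rays $\zeta\mathbf R_+$ are smooth in $s$. Both the complex conjugate and the symplectic transpose of $\Pi_\zeta$ equal $\Pi_{\bar\zeta}$. Differentiating $\sum\Pi_\zeta^2=1$ therefore shows that

$$X_s=\sum_\zeta(\partial_s\Pi_\zeta)\Pi_\zeta\in\mathfrak{sp}.$$

We also have $[X_s,\Pi_\zeta]=\partial_s\Pi_\zeta$. Solve $\partial_sC_s=X_sC_s$ with $C_0=1$, and conjugate by a smooth family $M_{C_s}$. This makes $E$ independent of $s$, and hence also $D$ and $F$.

Proposition 2.1 holds smoothly in parameters. Indeed, on each $\mathcal W/\mathcal W_{>d}$, the map $\delta_{Q_s}$ is the principal logarithm of a smooth family of matrices with positive spectrum. It determines $Q_s-Q_s(0;h)$ linearly. The remaining scalar factor in (2.2) is a smooth family of elliptic series in $h$, so it has a smooth logarithm.

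Now repeat section 3 with $C=E$. The spaces $\mathcal W'_d$ do not depend on $s$, and $f\mapsto f-f\circ A_s$ is invertible on them for every $s$. All Taylor coefficients in the construction are thus smooth in $s$. By (1.2), the series $b_D+Q_s$ is $F$-invariant and $\delta_{b_D}Q_s=0$. We apply Borel's lemma with parameters, and average the resulting symbol over the powers of $F$.

If $A_0$ is hyperbolic, Lemma 6.1 applies with parameters $(t,s)$, for $s$ in a small compact interval chosen once and for all. The proof of Proposition 6.2 then produces a smooth family $W_s$.

Suppose instead that (7.1) fails. Enumerate the eigenvalues continuously in $s$. One of the functions $\lambda_j(s)/|\lambda_j(s)|$ is non-constant, so its range contains roots of unity of arbitrarily large order. Hence $N(A_s)$ is unbounded on $I$, and Theorem 5.2 applies.

We have proved the following.

**Theorem 7.1.** *a) Assume (7.1). For $s$ in a neighborhood of 0, there are smooth families $V_s$ and $P_s$, and a fixed metaplectic operator $M_F$ with $M_F^N=1$, such that for every such $s$,*

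$$V_s^{-1}U_sV_s\equiv M_Fe^{-iP_s/h},\qquad M_FP_s\simeq P_sM_F.$$

*If $A_0$ is hyperbolic, $\equiv$ can be replaced by $\simeq$ in a neighborhood of $\rho=0$ that is independent of $s$. If the $U_s$ are unitary, the $V_s$ can be taken unitary and the $P_s$ self-adjoint.*

*b) If (7.1) fails, then for every $m\ge1$ there are $s\in I$ and a unitary quantization of $\kappa_s$ whose $m$th power has no logarithm.*
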